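\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\SO}{{\rm SO}(3)}

\title{Quantum controllability of an asymmetric top\\ through its ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on $\SO$ for a rigid asymmetric molecule whose dipole is driven by three orthogonal electric fields. Pozzoli proved that, for almost all rotational constants, this equation is approximately controllable exactly when the dipole does not lie along a principal axis of inertia.

We give a short, self-contained proof of this theorem. It is enough to isolate the three transition frequencies out of the ground state and to show that the ground state is cyclic. The second property follows from the Stone--Weierstrass theorem. The argument needs no Galerkin approximation, no computation of Lie brackets and no perturbation of eigenfunctions.
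\end{abstract}

\noindent\textbf{Keywords:} bilinear Schr\"odinger equation, approximate controllability, asymmetric top, molecular rotation, cyclic vector

\section{Introduction}

Steering the rotation of a molecule with electric fields is a basic problem of quantum control \cite{KLS}. For a rigid molecule, the state is a unit vector $\psi\in L^2(\SO)$, and it evolves according to
\begin{equation}\label{eq:top}
\ii\frac{\partial}{\partial t}\psi(R,t)=(AP_a^2+BP_b^2+CP_c^2)\psi(R,t)-\sum_{l=1}^3u_l(t)\langle R\delta,e_l\rangle\,\psi(R,t).
\end{equation}
Here $P_a,P_b,P_c$ are the components of the angular momentum along the principal axes of inertia $a,b,c$, and $A\geq B\geq C>0$ are the rotational constants. The vector $\delta=(\delta_a,\delta_b,\delta_c)^T\in\mathbb{R}^3$ is the dipole in the body frame, and $e_1,e_2,e_3$ is the laboratory frame. The control $u$ is piecewise constant with values in a given neighbourhood $U\subset\mathbb{R}^3$ of the origin. The top is called \emph{asymmetric} when $A>B>C$.

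Since the control operators are bounded, exact controllability is out of reach \cite{BMS}, and one asks for approximate controllability. The obstacle is the spectrum of the drift: every excited level is degenerate, and for an asymmetric top the levels have no general closed formula. Linear molecules were treated by Boscain, Caponigro and Sigalotti \cite{BCS}, symmetric tops by Boscain, Pozzoli and Sigalotti \cite{BPS}, and asymmetric tops by Pozzoli \cite{P}. Finite-dimensional subsystems of the asymmetric top are analysed in \cite{PLSBK}. More recently, Parada \cite{Parada} obtained small-time results on $\SO$, but for the spherical top $A=B=C$, with seven potentials and controls of unrestricted size.

Our aim is a simple proof of the following classification, which is the main result of \cite{P}.

\begin{theorem}\label{thm:main}
Let $A>B>C>0$.
\begin{itemize}
\item[(i)] If $\delta$ lies along one of the axes $a,b,c$ (the case $\delta=0$ included), then \eqref{eq:top} is not approximately controllable.
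\item[(ii)] If $(A,B,C)$ is outside a set of Lebesgue measure zero, which depends neither on $\delta$ nor on $U$, then \eqref{eq:top} is approximately controllable for every other $\delta$.
\end{itemize}
\end{theorem}

As far as we know, the only previous proof is the one in \cite{P}. There, (i) is read off from tables of dipole matrix elements. Part (ii) is deduced from the Lie--Galerkin test of \cite{BPS}, which requires generating the special unitary algebra of each of infinitely many blocks of growing dimension. The bracket computations are those made in \cite{BPS} for symmetric tops, and they are carried over by analytic perturbation.

We replace the infinite family of blocks by a single state, the constant function. The proof has three ingredients.
\begin{itemize}
\item A system is approximately controllable as soon as the transitions out of its ground state are non-resonant and the ground state is cyclic. Degeneracies and resonances elsewhere in the spectrum do no harm.
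\item For the top, these transitions have frequencies $B+C$, $A+C$ and $A+B$. They are generically non-resonant because they are so at $A=B=C=1$.
\item The half-turn about a principal axis commutes with the drift. If it fixes the dipole, it is a conserved quantity, which gives (i). Generically it is also a function of the drift. So if it moves the dipole off its line, it provides a second dipole, and two dipoles separate the points of $\SO$. This gives cyclicity.
\end{itemize}

Several of the ideas have earlier sources. The use of recurrence and Trotter's formula in Lemma~\ref{lem:group} follows Keyl \cite{Keyl}. Selecting a frequency by averaging is the rotating wave approximation, see \cite{Chambrion,BCS}. A non-resonance condition on the gaps from the ground state was used by Nersesyan \cite{Nersesyan}, who also requires that state to be directly coupled to all other eigenstates, which fails for \eqref{eq:top}. The closest precedent for our use of cyclicity is the finite-dimensional result of Godsil and Severini \cite{GS}, that an adjacency matrix and the projector onto a cyclic vector generate the unitary algebra. The half-turn symmetries are classical \cite[Chapter 7]{GC}, and obtaining a generic statement from explicitly solvable tops is the strategy of \cite{P}. What we add is the criterion of Theorem~\ref{thm:criterion} and the way its hypotheses are checked. No controllability result is quoted in the proofs.

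In Section~\ref{sec:abstract} we prove the criterion for an abstract bilinear equation. In Section~\ref{sec:top} we turn to \eqref{eq:top} and prove first part (i), then part (ii) of Theorem~\ref{thm:main}.

\section{Controllability through the ground state}\label{sec:abstract}

\subsection{Bilinear equations with discrete spectrum}

Let $\mathcal{H}$ be an infinite-dimensional complex Hilbert space, with scalar product linear in the first entry. Let $H$ be self-adjoint with compact resolvent, let $H_1,\dots,H_\ell$ be bounded and self-adjoint, and let $U\subset\mathbb{R}^\ell$ be a neighbourhood of $0$. We study
\begin{equation}\label{eq:abstract}
\ii\frac{d\psi}{dt}=H(u(t))\psi,\qquad H(u):=H+\sum_{l=1}^\ell u_lH_l,\qquad u(t)\in U.
\end{equation}
A \emph{propagator} is a finite product of operators $e^{-\ii tH(u)}$ with $t>0$ and $u\in U$.

\begin{definition}
System \eqref{eq:abstract} is \emph{approximately controllable} if for all unit vectors $\psi_0,\psi_1$ and all $\epsilon>0$ there is a propagator $\Gamma$ with $\|\Gamma\psi_0-\psi_1\|<\epsilon$.
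\end{definition}

For $\lambda\in\mathbb{R}$, let $\Pi_\lambda$ be the orthogonal projection onto $\ker(H-\lambda)$, so that $\Pi_\lambda=0$ if $\lambda$ is not an eigenvalue. Expanding in an eigenbasis gives
\begin{equation}\label{eq:mean}
\lim_{T\to\infty}\frac1T\int_0^Te^{\ii t(H-\lambda)}\psi\,dt=\Pi_\lambda\psi,\qquad\psi\in\mathcal{H}.
\end{equation}

With the strong operator topology, the unitary group of $\mathcal{H}$ is a topological group. Let $\mathcal{G}$ be the closure in it of the set of propagators, and put
\[
\mathcal{W}:=\{W\text{ bounded and self-adjoint}\mid e^{\ii tW}\in\mathcal{G}\text{ for all }t\in\mathbb{R}\}.
\]

\begin{lemma}\label{lem:group}
The set $\mathcal{G}$ is a group and contains $e^{\ii tH}$ for all $t\in\mathbb{R}$. The set $\mathcal{W}$ is a real vector space and contains $H_1,\dots,H_\ell$. It is stable under conjugation by $\mathcal{G}$ and under strong limits of bounded sequences.
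\end{lemma}

\begin{proof}
For $u\in U$, the operator $H(u)$ has compact resolvent, hence an orthonormal eigenbasis, with eigenvalues $\lambda_1,\lambda_2,\dots$ By Dirichlet's simultaneous approximation theorem there are times $t_N\geq N$ with $|e^{\ii t_N\lambda_k}-1|<1/N$ for $k\leq N$. Then $e^{-\ii t_NH(u)}\to I$ strongly, so
\[
e^{-\ii tH(u)}=\lim_{N\to\infty}e^{-\ii(t+t_N)H(u)}\in\mathcal{G}\qquad\text{for every }t\in\mathbb{R}.
\]
The closed semigroup $\mathcal{G}$ is therefore the closure of the group generated by these operators, and so it is a group.

Trotter's formula \cite[Theorem VIII.31]{RS} states that if $K_1,K_2$ are self-adjoint and $K_1+K_2$ is essentially self-adjoint on $\mathcal{D}(K_1)\cap\mathcal{D}(K_2)$, then $(e^{\ii tK_1/N}e^{\ii tK_2/N})^N\to e^{\ii t(K_1+K_2)}$ strongly. Applied to two elements of $\mathcal{W}$, it shows that $\mathcal{W}$ is stable under sums. Stability under real multiples is clear. Applied to $K_1=H+\epsilon H_l$ and $K_2=-H$ with $\epsilon>0$ small, it shows that $H_l\in\mathcal{W}$.

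Finally, $e^{\ii tgWg^{-1}}=ge^{\ii tW}g^{-1}$ for $g\in\mathcal{G}$. If a bounded sequence $W_N$ converges strongly to $W$, then the exponential series gives $e^{\ii tW_N}\to e^{\ii tW}$ strongly.
\end{proof}

\subsection{A criterion for approximate controllability}

Assume now that $H\geq0$ and $\ker H=\mathbb{C}\phi_0$, where $\|\phi_0\|=1$.

\begin{definition}
An eigenvalue $\omega>0$ of $H$ is \emph{non-resonant} if there is no eigenvalue $\lambda>0$ such that $\lambda+\omega$ is also an eigenvalue. The vector $\phi_0$ is \emph{cyclic} if $\mathcal{H}$ is the only closed subspace that contains $\phi_0$ and is invariant under $H_1,\dots,H_\ell$ and all $e^{\ii tH}$, $t\in\mathbb{R}$.
\end{definition}

A non-resonant eigenvalue may have any multiplicity.

\begin{theorem}\label{thm:criterion}
Suppose that each $H_l\phi_0$ is a linear combination of eigenvectors of $H$ with non-resonant eigenvalues, and that $\phi_0$ is cyclic. Then \eqref{eq:abstract} is approximately controllable.
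\end{theorem}

\begin{proof}
For $\phi\perp\phi_0$, let $X_\phi$ be the self-adjoint operator that couples $\phi_0$ with $\phi$:
\[
X_\phi\psi:=\langle\psi,\phi_0\rangle\phi+\langle\psi,\phi\rangle\phi_0.
\]
The map $\phi\mapsto X_\phi$ is real-linear and norm continuous. By Lemma~\ref{lem:group},
\[
\mathcal{K}:=\{\phi\perp\phi_0\mid X_{z\phi}\in\mathcal{W}\text{ for all }z\in\mathbb{C}\}
\]
is thus a closed complex subspace. We prove that $\mathcal{K}=\phi_0^\perp$ and then conclude.

\medskip\noindent
\emph{Step 1: the vectors $v_l:=H_l\phi_0$ belong to $\mathcal{K}$.}
Let $\omega$ be non-resonant and $z\in\mathbb{C}$. The operators
\[
W_T:=\frac1T\int_0^T\big(ze^{-\ii\omega t}+\bar ze^{\ii\omega t}\big)\,e^{\ii tH}H_le^{-\ii tH}\,dt
\]
have norm at most $2|z|\,\|H_l\|$. They belong to $\mathcal{W}$ by Lemma~\ref{lem:group}, being strong limits of Riemann sums. If $H\psi=\lambda\psi$, then \eqref{eq:mean} gives
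\[
\lim_{T\to\infty}W_T\psi=z\,\Pi_{\lambda+\omega}H_l\psi+\bar z\,\Pi_{\lambda-\omega}H_l\psi.
\]
By non-resonance, the first term vanishes unless $\lambda=0$, and the second unless $\lambda=\omega$. Hence $W_T$ converges strongly to
\[
z\,\Pi_\omega H_l\Pi_0+\bar z\,\Pi_0H_l\Pi_\omega=X_{z\Pi_\omega v_l},
\]
which is therefore in $\mathcal{W}$. So $\Pi_\omega v_l\in\mathcal{K}$. By hypothesis, $v_l$ is a finite sum of such vectors.

\medskip\noindent
\emph{Step 2: $\mathcal{K}=\phi_0^\perp$.}
If $g\in\mathcal{G}$ fixes $\phi_0$, then $gX_\phi g^{-1}=X_{g\phi}$, so $g\mathcal{K}\subset\mathcal{K}$. This applies to $g=e^{\ii tH}$. It also applies to $g=e^{\ii t(H_l-X_{v_l})}$, because $H_l-X_{v_l}$ lies in $\mathcal{W}$ by Step~1 and annihilates $\phi_0$. Differentiating at $t=0$, we find that $H_l-X_{v_l}$ preserves $\mathcal{K}$.

The closed subspace $\mathcal{L}:=\mathbb{C}\phi_0\oplus\mathcal{K}$ is then invariant under $e^{\ii tH}$ and under $H_l-X_{v_l}$. It contains the range of $X_{v_l}$, so it is invariant under $H_l$ as well. Cyclicity gives $\mathcal{L}=\mathcal{H}$.

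\medskip\noindent
\emph{Step 3: conclusion.}
Any unit vector $\psi$ lies in a plane $\mathrm{span}\{\phi_0,\phi\}$ with $\phi\perp\phi_0$ and $\|\phi\|=1$. By Step~2, $X_\phi$ and $X_{\ii\phi}$ are in $\mathcal{W}$. On this plane they act as the Pauli matrices $\sigma_x$ and $\sigma_y$. The matrices $e^{\ii t\sigma_x}$ and $e^{\ii t\sigma_y}$ generate ${\rm SU}(2)$, which is transitive on the unit sphere of $\mathbb{C}^2$. Hence $\psi\in\mathcal{G}\phi_0$. Since $\mathcal{G}$ is a group, it acts transitively on the unit sphere of $\mathcal{H}$. Since its elements are strong limits of propagators, \eqref{eq:abstract} is approximately controllable.
\end{proof}

\begin{remark}
The conclusion also holds with smooth controls. Indeed, we may shrink $U$ to a ball, and by Duhamel's formula the propagator depends continuously on the control in the $L^1$ norm.
\end{remark}

\section{Controllability of quantum asymmetric tops}\label{sec:top}

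\subsection{Angular momentum and half-turns}

Let $\mathcal{H}=L^2(\SO)$, with the normalized Haar measure, and identify $a,b,c$ with the canonical basis of the body coordinates. For $n\in\{a,b,c\}$, let $r_n(\theta)$ be the rotation of angle $\theta$ about $n$. The operator $P_n$ is the self-adjoint generator of the corresponding right translations:
\begin{equation}\label{eq:P}
(e^{\ii\theta P_n}\psi)(R)=\psi(R\,r_n(\theta)).
\end{equation}
Its eigenvalues are integers, because $r_n(2\pi)=I$. Equation \eqref{eq:top} is \eqref{eq:abstract} with
\[
H=AP_a^2+BP_b^2+CP_c^2,\qquad H_l=\text{multiplication by }-\langle R\delta,e_l\rangle,\quad l=1,2,3.
\]

We use the Peter--Weyl decomposition of $\mathcal{H}$ in the following form (see, e.g., \cite{Folland,GC}). There is an orthogonal decomposition $\mathcal{H}=\bigoplus_{j\geq0}\mathcal{H}_j$ into finite-dimensional spaces of smooth functions, invariant under right translations, such that $\mathcal{H}_0$ consists of the constants and
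\begin{equation}\label{eq:casimir}
P_a^2+P_b^2+P_c^2=j(j+1)\quad\text{on }\mathcal{H}_j.
\end{equation}
Thus $H$ preserves each $\mathcal{H}_j$, vanishes on $\mathcal{H}_0$, and satisfies $H\geq Cj(j+1)$ on $\mathcal{H}_j$. It follows that $H$ is nonnegative with compact resolvent, and that its kernel is spanned by $\phi_0=1$.

Let $f_{n,l}(R):=\langle Rn,e_l\rangle$. Differentiating \eqref{eq:P} twice gives $P_n^2f_{n,l}=0$, and $P_m^2f_{n,l}=f_{n,l}$ for the two axes $m\neq n$. Therefore
\begin{equation}\label{eq:first}
Hf_{n,l}=\omega_nf_{n,l},\qquad\omega_a:=B+C,\quad\omega_b:=A+C,\quad\omega_c:=A+B.
\end{equation}

The \emph{half-turn} about $n$ is the unitary involution $Z_n:=e^{\ii\pi P_n}$. Conjugation by $r_n(\pi)$ sends $r_m(\theta)$ to $r_m(\pm\theta)$, so $Z_nP_mZ_n=\pm P_m$ for every axis $m$. Hence $Z_n$ commutes with each $P_m^2$, and with $H$. Moreover, by \eqref{eq:P},
\begin{equation}\label{eq:flip}
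Z_nH_lZ_n=\text{multiplication by }-\langle R\delta',e_l\rangle,\qquad\delta':=r_n(\pi)\delta=2\delta_nn-\delta.
\end{equation}

\subsection{Noncontrollable dipoles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
If $\delta$ lies along $n$, then $\delta'=\delta$ in \eqref{eq:flip}. So $Z_n$ commutes with $H,H_1,H_2,H_3$, and thus with every propagator. Every state reachable from $\phi_0$ then lies in $\ker(Z_n-I)$. This closed subspace is proper, since $Z_nf_{m,1}=-f_{m,1}$ for $m\neq n$.
\end{proof}

\subsection{Controllable dipoles}

All the genericity we need is contained in the next lemma, which does not involve the dipole.

\begin{lemma}\label{lem:generic}
For almost every $A>B>C>0$ and every $n\in\{a,b,c\}$:
\begin{itemize}
\item[(a)] the eigenvalue $\omega_n$ is non-resonant;
\item[(b)] on each eigenspace of $H$, the operator $Z_n$ equals either $I$ or $-I$.
\end{itemize}
\end{lemma}

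\begin{proof}
Let $M$ and $M'$ be square matrices depending linearly on $(A,B,C)\in\mathbb{R}^3$. Then $\det(M\otimes I-I\otimes M')$ is a polynomial in $(A,B,C)$, and it vanishes exactly when $M$ and $M'$ share an eigenvalue. So if their spectra are disjoint at one point of $\mathbb{R}^3$, they are disjoint almost everywhere. That point need not satisfy $A>B>C>0$. We apply this observation to countably many pairs.

(a) The positive eigenvalues of $H$ are those of its restrictions to $\mathcal{H}_j$, $j\geq1$. We must therefore separate the spectra of $H|_{\mathcal{H}_j}+\omega_n$ and $H|_{\mathcal{H}_{j'}}$, for $j\geq1$ and $j'\geq0$. At $A=B=C=1$, these operators are the scalars $j(j+1)+2$ and $j'(j'+1)$, by \eqref{eq:casimir}. They differ, since
\[
j(j+1)<j(j+1)+2<(j+1)(j+2)\qquad\text{for }j\geq1.
\]

(b) The spaces $\mathcal{H}_j^\pm:=\mathcal{H}_j\cap\ker(Z_n\mp I)$ do not depend on $(A,B,C)$, and $H$ is the direct sum of its restrictions to them. It suffices to separate the spectra of $H|_{\mathcal{H}_j^+}$ and $H|_{\mathcal{H}_{j'}^-}$, for all $j,j'$. Take the point where $H=P_n^2$, for instance $(1,0,0)$ if $n=a$. Since $Z_n=e^{\ii\pi P_n}$, the eigenvalues of $P_n^2$ are even on $\mathcal{H}_j^+$ and odd on $\mathcal{H}_{j'}^-$.
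\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take $(A,B,C)$ as in Lemma~\ref{lem:generic}. We check the two hypotheses of Theorem~\ref{thm:criterion}. The first follows from \eqref{eq:first} and Lemma~\ref{lem:generic}(a), because
\[
H_l\phi_0=-\delta_af_{a,l}-\delta_bf_{b,l}-\delta_cf_{c,l}.
\]

For cyclicity, note that $\delta$ has at least two nonzero components. Choose $n$ with $\delta_n\neq0$. Then $\delta$ is neither parallel nor orthogonal to $n$, so $\delta$ and $\delta'=2\delta_nn-\delta$ are linearly independent.

Let $\mathcal{L}\ni\phi_0$ be a closed subspace invariant under $H_1,H_2,H_3$ and all $e^{\ii tH}$. By \eqref{eq:mean}, it is invariant under every $\Pi_\lambda$. By Lemma~\ref{lem:generic}(b), $Z_n$ is a strongly convergent sum $\sum_\lambda\pm\Pi_\lambda$, so $\mathcal{L}$ is invariant under $Z_n$. In view of \eqref{eq:flip}, it is then stable under multiplication by the six real functions
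\[
\langle R\delta,e_l\rangle,\qquad\langle R\delta',e_l\rangle,\qquad l=1,2,3.
\]
As $1\in\mathcal{L}$, every polynomial in these functions belongs to $\mathcal{L}$. The six functions separate the points of $\SO$, because a rotation is determined by the images of two independent vectors. By the Stone--Weierstrass theorem, the polynomials are dense in $C(\SO)$, hence in $L^2(\SO)$. Thus $\mathcal{L}=\mathcal{H}$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{remark}
In the standard basis of Wigner functions of $\mathcal{H}_j$, the matrices of $P_a,P_b,P_c$ have algebraic entries. So the determinants in the proof of Lemma~\ref{lem:generic} have algebraic coefficients, and Theorem~\ref{thm:main}(ii) holds whenever $A,B,C$ are algebraically independent over $\mathbb{Q}$. Our argument does not decide whether it holds for all $A>B>C>0$.
\end{remark}

\begin{remark}
The same proof gives the approximate controllability theorem of \cite{BPS} for symmetric tops. Suppose that $A=B$ and $A/C\notin\mathbb{Q}$; the case $B=C$ is analogous. The eigenvalues of $H$ are $Aj(j+1)-(A-C)k^2$, where $k$ is an eigenvalue of $P_c$ on $\mathcal{H}_j$. Since $A$ and $A-C$ are rationally independent, an eigenvalue determines $k^2$, which gives property (b) for $n=c$. For the same reason, a resonance would force $j'(j'+1)=j(j+1)+2$ with $j\geq1$, so (a) holds. Hence \eqref{eq:top} is approximately controllable when $\delta$ is neither parallel nor orthogonal to $c$.
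\end{remark}

\end{document}
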